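\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, enumerate, mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}

\title[Flawlessness without unimodality]{Flawlessness of broken circuit complexes without unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juhnke-Kubitzke and Le proved that if the $h$-vectors of broken circuit complexes are unimodal throughout a minor-closed class of matroids, then they are strongly flawless. We give a short proof of this theorem by deletion and contraction. The proof makes no use of the unimodality hypothesis, so it also yields strong flawlessness for all matroids without Hodge theory.
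\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid of rank $r$ on a linearly ordered set $E$. Removing the smallest element from a circuit of $M$ leaves a \emph{broken circuit}, and the subsets of $E$ that include no broken circuit form the \emph{broken circuit complex} $BC(M)$. This complex grew out of the work of Whitney and Rota on chromatic and characteristic polynomials, whose coefficients are, up to sign, its face numbers; see \cite{Bj92, Bry77}. If $BC(M)$ has $f_i$ faces with $i$ elements, then its \emph{$h$-polynomial} is
\[
h(M)=\sum_{i}h_it^i:=\sum_{i=0}^r f_it^i(1-t)^{r-i}.
\]
Its \emph{$h$-vector} is $(h_0,\ldots,h_s)$, where $s=\deg h(M)$. This vector is called \emph{strongly flawless} if $h_i\le h_j$ whenever $0\le i\le j\le s-i$, or equivalently, if
\[
h_0\le h_1\le\cdots\le h_{\lfloor s/2\rfloor}\qquad\text{and}\qquad h_i\le h_{s-i}\quad (0\le i\le s/2).
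\]

For independence complexes of matroids, these inequalities were obtained by Chari \cite{Ch97} from convex ear decompositions and by Swartz \cite{Sw03} from $g$-elements. Swartz showed that broken circuit complexes need not have $g$-elements and left the following statement open; it appears as a conjecture in \cite{JKL18}.

\begin{conjecture}\label{con}
For every loopless matroid $M$, the $h$-vector of $BC(M)$ is strongly flawless.
\end{conjecture}

Juhnke-Kubitzke and Le reduced the conjecture to unimodality.

\begin{theorem}[{\cite[Theorem 1.2]{JKL18}}]\label{JKL}
Suppose that $BC(M)$ has a unimodal $h$-vector for each loopless member $M$ of a minor-closed class of matroids. Then all of these $h$-vectors are strongly flawless.
\end{theorem}

The hypothesis follows from the log-concavity theorem of Huh \cite{Hu15} for matroids representable in characteristic zero. For arbitrary matroids it follows from that of Ardila, Denham and Huh \cite[Theorem 1.4]{ADH23}, which rests on the Hodge--Riemann relations for the conormal fan. Conjecture~\ref{con} was settled in this way. We know of no earlier proof of it that bypasses Theorem~\ref{JKL}, and of no earlier proof of Theorem~\ref{JKL} besides the original one.

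The purpose of this paper is to give a simpler proof of Theorem~\ref{JKL}. The argument turns out not to need the hypothesis, and it proves the following.

\begin{theorem}\label{main}
Let $M$ be a loopless matroid of rank $r$ with $c$ components. Then $h(M)$ is a sum of polynomials
\[
t^a+t^{a+1}+\cdots+t^b\qquad\text{with }\ 0\le a\le b\ \text{ and }\ a+b\ge r-c.
\]
Consequently, the $h$-vector of $BC(M)$ is strongly flawless.
\end{theorem}

Here is the idea. The proof in \cite{JKL18} passes to parallel irreducible and then to minimally connected matroids, and takes an arbitrary series class $S$ with $M-S$ connected. It computes $h_{s-i}-h_i$ in two ways, one of which uses $2$-sums and splits into three ranges of $i$. Unimodality guarantees that one of the two error terms is nonnegative. We keep the induction along such series classes, which goes back to Swartz \cite{Sw04}, but we choose $S$ so that $M/S$ has a component that is as large as possible. All other components of $M/S$ are then circuits (Lemma~\ref{choice}). As a result, $h(M)$ is a sum of two products, each of which has the required form by induction. No error terms arise, and neither parallel connections nor $2$-sums are needed.

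Section~\ref{sec2} fixes notation and proves the facts on series sets that we use. Theorem~\ref{main} is proved in Section~\ref{sec3}, and Section~\ref{sec4} comments on the limits of the method.

\section{Preliminaries}\label{sec2}

\subsection{Matroids}

Let $M$ be a matroid on $E$. For $X\subseteq E$ we write $M|X$, $M-X$ and $M/X$ for the restriction, deletion and contraction. We rely on two textbook facts; see \cite[Sections 3.1, 4.1 and 4.2]{Ox11}.

\begin{enumerate}
\item[(M1)] Being equal or lying in a common circuit is an equivalence relation on $E$. Its classes are the \emph{components} of $M$, and $M$ is the direct sum of its restrictions to them.
\item[(M2)] Every circuit of $M/X$ has the form $C-X$ for a circuit $C$ of $M$. Conversely, if $C$ is a circuit of $M$, then $C-X$ is a possibly empty union of circuits of $M/X$, and it is a circuit when $X\subsetneq C$.
\end{enumerate}

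The matroid $M$ is \emph{connected} if it has exactly one component, and a set $X\subseteq E$ is \emph{connected} if $M|X$ is. Singletons and circuits are connected. By (M1), so is the union of two connected sets that meet.

\begin{definition}
A \emph{series set} of $M$ is a nonempty independent set that lies in some circuit and is contained in every circuit that it meets. An \emph{ear} of a connected matroid is the complement of a maximal proper connected subset of its ground set.
\end{definition}

The model for both notions is a path in a $2$-connected graph whose inner vertices have degree two. Part (i) of the next lemma is classical; compare \cite{Wh35} and \cite[Proposition 5.3]{Sw04}.

\begin{lemma}\label{ears}
Let $M$ be a connected matroid on $E$.
\begin{enumerate}[\rm(i)]
\item Every ear of $M$ is a series set.
\item If a series set $S$ is dependent in $M/X$, where $X\subseteq E-S$, then $S$ is both a circuit and a component of $M/X$.
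\item If $S$ is a series set and $K$ is a component of $M/S$, then $S\cup K$ is connected in $M$. If moreover $K$ is a circuit of $M/S$, then $S\cup K$ is a circuit of $M$ and $K$ is a series set of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be an ear and $R=E-S$. As $M$ is connected, some circuit meets both $R$ and $S$. For any such circuit $C$, the set $R\cup C$ is connected, so $S\subsetneq C$ by the maximality of $R$. In particular $S$ is independent. Hence every circuit that meets $S$ also meets $R$, and therefore contains $S$.

(ii) By (M2), every circuit of $M/X$ that meets $S$ contains $S$. Some circuit of $M/X$ lies inside $S$, so $S$ is that circuit, and no other circuit meets it.

(iii) Take a circuit $C$ of $M$ that meets both $K$ and $E-K$. By (M2), it contains a circuit $D\subseteq K$ of $M/S$. Since $S$ is a series set, (M2) also shows that $D$ or $S\cup D$ is a circuit of $M$. It must be $S\cup D$, because $D\subsetneq C$. Any two elements of $K$ lie in a circuit of $M/S$ inside $K$, hence in a circuit of $M$ inside $S\cup K$. Together with the circuit $S\cup D$, this shows that $S\cup K$ is connected.

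If $K$ is a circuit of $M/S$, then $D=K$, so $K$ is a proper subset of the circuit $S\cup K$. By (M2), a circuit of $M$ that meets $K$ contains a circuit of $M/S$ that meets $K$, and the latter can only be $K$.
\end{proof}

\subsection{Broken circuit complexes}

In terms of the Tutte polynomial one has $h(M)=t^{r(M)}T(M;1/t,0)$; see \cite{Bj92}. We use this formula to define $h(M)$ for matroids with loops as well. The defining recursion of the Tutte polynomial \cite[6.2]{BO92} gives the following rules.

\begin{enumerate}
\item[(H1)] $h(M_1\oplus M_2)=h(M_1)h(M_2)$. A coloop and the empty matroid have $h=1$, and a loop has $h=0$.
\item[(H2)] $h(M)=h(M-e)+t\,h(M/e)$ if $e$ is neither a loop nor a coloop.
\end{enumerate}

Put $d(M)=r(M)-c$, where $c$ is the number of components of $M$. The Tutte polynomial of a nonempty matroid has no constant term. Applying this to each component, we get
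\begin{equation}\label{deg}
\deg h(M)\le d(M).
\end{equation}

We write $[m]=1+t+\cdots+t^{m-1}$, with $[0]=0$. The next recursion is well known; see, for instance, the proof of \cite[Theorem 5.4]{Sw04}.

\begin{lemma}\label{series}
If $S$ is a series set of a matroid $M$ and $|S|=m$, then $r(M-S)=r(M)-m+1$ and
\begin{equation}\label{first}
h(M)=[m]\,h(M-S)+t^m\,h(M/S).
\end{equation}
In particular, a circuit with $n$ elements has $h$-polynomial $[n-1]$.
\end{lemma}

\begin{proof}
Let $e\in S$. Then $e$ is neither a loop nor a coloop, and the elements of $S-e$ are coloops of $M-e$. This gives the rank formula and
\[
h(M)=h(M-S)+t\,h(M/e),
\]
which is \eqref{first} if $m=1$. If $m>1$, then $S-e$ is a series set of $M/e$ by (M2). Also $(M/e)-(S-e)=M-S$, because $e$ is a coloop of $M-(S-e)$. So \eqref{first} follows by induction on $m$. For a circuit with $n\ge2$ elements, let $S$ consist of all elements but one; for $n=1$ use (H1).
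\end{proof}

\section{Flawlessness of the $h$-vector}\label{sec3}

A \emph{block} is a polynomial $t^a[p]$ with $a\ge0$ and $p\ge1$. Its \emph{weight} is $2a+p-1$, the sum of its lowest and highest exponents. For an integer $d$, let $\F_d$ be the set of all finite sums of blocks of weight at least $d$, with repetitions and the empty sum allowed. Our aim is to show that $h(M)\in\F_{d(M)}$.

Sums of shifted symmetric unimodal polynomials also underlie Chari's argument \cite{Ch97}. Part (ii) below plays the role of \cite[Lemma 3.1]{JKL18}, and identity \eqref{CG} is the numerical form of the symmetric chain decomposition of de Bruijn, Tengbergen and Kruyswijk \cite{BTK51}.

\begin{lemma}\label{blocks}
The sets $\F_d$ have the following properties.
\begin{enumerate}[\rm(i)]
\item If $\sum_i c_it^i\in\F_d$, then $c_i\le c_j$ for $0\le i\le j\le d-i$.
\item $\F_d\cdot\F_{d'}\subseteq\F_{d+d'}$.
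\item Let $m_1,\ldots,m_k\ge1$, and set
\[
A=\prod_{j=1}^k[m_j],\qquad B=\prod_{j=1}^k[m_j-1],\qquad u=\sum_{j=1}^k(m_j-1).
\]
Then $A$ and $A-B$ belong to $\F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $t^i$ occurs in a block $t^a+\cdots+t^b$ with $a+b\ge d$, then so does $t^j$, because $a\le i\le j\le d-i\le d-a\le b$.

(ii) For $p,q\ge0$ we have
\begin{equation}\label{CG}
[p][q]=\sum_{0\le \ell<\min\{p,q\}}t^\ell\,[p+q-1-2\ell].
\end{equation}
Indeed, if $p\le q$, then multiplication by $1-t$ turns both sides into $(1-t^q)[p]$. So the product of two blocks of weights $w$ and $w'$ is a sum of blocks of weight $w+w'$.

(iii) We claim that $(A,B)$ is a sum of pairs $(t^a[p],\,t^a[q])$ in which $t^a[p]$ is a block of weight $u$ and $0\le q\le p$. For $k=0$ there is the single pair $([1],[1])$. When a further number $m$ is appended to $m_1,\ldots,m_k$, identity \eqref{CG} turns each pair into
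\[
\Bigl(\ \sum_{0\le\ell<\min\{p,m\}}t^{a+\ell}[p+m-1-2\ell],\ \sum_{0\le\ell<\min\{q,m-1\}}t^{a+\ell}[q+m-2-2\ell]\Bigr).
\]
Pad the second sum with terms $t^{a+\ell}[0]$ and match the terms with equal $\ell$. This proves the claim by induction. Thus $A\in\F_u$, and $A-B$ is a sum of polynomials $t^{a+q}[p-q]$, each of which is zero or a block of weight $u+q$.
\end{proof}

The next lemma is the key step. Its proof adapts Tutte's device of enlarging a bridge in order to find a peripheral cycle in a graph \cite{Tu63}.

\begin{lemma}\label{choice}
Every connected matroid $M$ with at least two elements has an ear $S$ such that at most one component of $M/S$ is not a circuit of $M/S$.
\end{lemma}

\begin{proof}
Ears exist, since singletons are connected. Among all pairs consisting of an ear $S$ and a component $K_0$ of $M/S$, choose one with $|K_0|$ maximum. Let $K\ne K_0$ be a component of $M/S$. The set $E-K$ is the union of the sets $S\cup K'$ over the components $K'\ne K$, so it is connected by Lemma~\ref{ears}(iii). Enlarging it to a maximal proper connected set, we obtain an ear $S'\subseteq K$.

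Suppose that no circuit $C$ of $M$ satisfies $C\cap K=S'$. As $S'$ is a series set, its elements are then coloops of $M|((E-K)\cup S')$, and so
\[
(M/S')|(E-K)=M|(E-K).
\]
Hence $E-K$ lies in a single component of $M/S'$. This contradicts our choice, because $E-K\supsetneq K_0$.

Thus $C\cap K=S'$ for some circuit $C$. By (M2), $C$ contains a circuit of $M/S$ that meets $K$, and this circuit lies in $C\cap K=S'$. By Lemma~\ref{ears}(ii), $S'$ is a circuit and a component of $M/S$. Therefore $K=S'$ is a circuit of $M/S$.
\end{proof}

The components that are circuits can all be removed at once.

\begin{lemma}\label{theta}
Let $S$ be a series set of a connected matroid $M$, with $|S|=m$. Let $K_0,\ldots,K_k$ be the components of $M/S$, and assume that $K_1,\ldots,K_k$ are circuits of $M/S$, of sizes $m_1,\ldots,m_k$. Put $L=M|(S\cup K_0)$, and define $A$ and $B$ as in Lemma~\ref{blocks}{\rm(iii)}. Then
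\begin{equation}\label{second}
h(M)=A\,h(L)+t\,[m-1]\,(A-B)\,h(L/S).
\end{equation}
\end{lemma}

\begin{proof}
For $0\le j\le k$ set
\[
M_j=M|(S\cup K_0\cup\cdots\cup K_j),\qquad g_j=[m-1]\,h(L/S)\prod_{i=1}^{j}[m_i-1].
\]
Let $j\ge1$. By Lemma~\ref{ears}(iii), $M_j$ is connected, $S\cup K_j$ is one of its circuits, and $S$ and $K_j$ are series sets of it. By Lemma~\ref{ears}(ii), $M_j/K_j$ is the direct sum of a circuit on $S$ and the matroid
\[
M_j/(S\cup K_j)=(M/S)|(K_0\cup\cdots\cup K_{j-1}).
\]
Since $(M/S)|K_0=L/S$, it follows that $h(M_j/K_j)=g_{j-1}$. Now \eqref{first}, applied to the series set $K_j$, reads $h(M_j)=[m_j]\,h(M_{j-1})+t^{m_j}g_{j-1}$. Adding $tg_j=t\,[m_j-1]\,g_{j-1}$ to both sides gives
\[
h(M_j)+tg_j=[m_j]\,\bigl(h(M_{j-1})+tg_{j-1}\bigr).
\]
Iterating, we find $h(M)+tBg_0=A\,(h(L)+tg_0)$, which is \eqref{second}.
\end{proof}

\begin{example}
Let $M$ be the cycle matroid of the complete bipartite graph $K_{2,n}$ with $n\ge3$, so that $d(M)=n$. The two edges at a vertex of degree two form an ear $S$, and $M/S$ is a direct sum of $n-1$ circuits of size two. The last term of \eqref{first} is $t^2$, whose weight $4$ is too small once $n\ge5$. So \eqref{first} alone would not carry the induction. In contrast, \eqref{second} gives
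\[
h(M)=(1+t)^{n-2}(1+t+t^2)+t\bigl((1+t)^{n-2}-1\bigr),
\]
and both summands lie in $\F_n$.
\end{example}

It remains to add up weights.

\begin{proof}[Proof of Theorems \ref{main} and \ref{JKL}]
We show by induction on $|E|$ that $h(M)\in\F_{d(M)}$ for every matroid $M$, with or without loops. For $|E|\le1$ this holds by (H1). Since $d$ is additive on direct sums, (H1) and Lemma~\ref{blocks}(ii) settle the disconnected case.

Let $M$ be connected with $|E|\ge2$, and put $d=d(M)$. Take an ear $S$ as in Lemma~\ref{choice} and let $m=|S|$. List the components of $M/S$ as $K_0,\ldots,K_k$ so that $K_1,\ldots,K_k$ are circuits.

\medskip
\noindent{\sf Case 1:} $k=0$. The matroids $M-S$ and $M/S$ are connected, with $d(M-S)=d-m+1$ and $d(M/S)=d-m$. By \eqref{first}, induction and Lemma~\ref{blocks}(ii),
\[
h(M)\in\F_{m-1}\cdot\F_{d-m+1}+\F_{2m}\cdot\F_{d-m}\subseteq\F_d.
\]

\noindent{\sf Case 2:} $k\ge1$. The matroids $L=M|(S\cup K_0)$ and $L/S=(M/S)|K_0$ are connected and smaller than $M$. Put $u=\sum_{j=1}^k(|K_j|-1)$. From $r(M)=m+r(L/S)+u$ and $r(L)=m+r(L/S)$ we get $d(L)=d-u$ and $d(L/S)=d-u-m$. By \eqref{second}, induction and Lemma~\ref{blocks}(ii),(iii),
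\[
h(M)\in\F_u\cdot\F_{d-u}+\F_2\cdot\F_{m-2}\cdot\F_u\cdot\F_{d-u-m}\subseteq\F_d.
\]

This completes the induction. If $M$ is loopless, then $s=\deg h(M)\le d(M)$ by \eqref{deg}, so Lemma~\ref{blocks}(i) gives $h_i\le h_j$ for $0\le i\le j\le s-i$. This proves Theorem~\ref{main}, and Theorem~\ref{JKL} is a special case.
\end{proof}

\section{Concluding remarks}\label{sec4}

The Orlik--Terao algebra of a complex hyperplane arrangement has the same $h$-vector as the broken circuit complex of the underlying matroid \cite[Theorem 4]{PS06}. The strong flawlessness of this vector was deduced in \cite{JKL18} with the help of \cite{Hu15}, and it now follows from Theorem~\ref{main} instead. Chari's inequalities follow as well, since the $h$-vector of any independence complex is that of some broken circuit complex \cite{Bry77}.

The method does not reprove unimodality: the polynomial $[5]+t^2+t^4$ lies in $\F_4$ and has coefficients $(1,1,2,1,2)$. Nor does it address the question of Swartz \cite{Sw03} whether the successive differences in the first half of the $h$-vector of $BC(M)$ form an $O$-sequence.

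\end{document}
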